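# Variational formula for the number statistics of sparse non-Hermitian random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study large deviations of the eigenvalues of random graphs with asymmetric couplings and finite mean connectivity $c$. Their cumulant generating function has so far been obtained only by the replica method. For every $c\neq1$ and every sufficiently weak smooth source, we prove that it exists, that the Hermitian regulariser can be removed after the limit $N\to\infty$, and that it is given by a variational principle over random trees. For the number of eigenvalues inside a sharp contour, the same principle bounds the probability of fluctuations of any size from below, for all $c$. Macroscopic fluctuations of this number are exponentially rare for $c\ne1$. For $c<1$ and weak sources we obtain its generating function explicitly, for an arbitrary domain.

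*Introduction.* The number of eigenvalues in a domain is a basic observable of random matrix theory. For the Ginibre ensembles its fluctuations can be extracted from the joint eigenvalue density [1]. No such density is available for sparse matrices. In the Hermitian case, their large deviations were computed with replicas [2], and large deviation principles have been proved [3,4]. The proofs rest on the continuity of the spectrum with respect to the local structure of the graph.

Ramos Sánchez, Guzmán-González, Pérez Castillo and Metz [5] extended the replica calculation to sparse non-Hermitian matrices. They expressed the cumulant generating function (CGF) of the number of eigenvalues inside a contour through a distribution of paths of $2\times2$ matrices. Their derivation continues the number of replicas to imaginary values and removes a regulariser $\eta$ after sending $N\to\infty$. Rigorous results at bounded mean degree concern the typical spectrum of directed graphs [6,7] or extreme singular values [8]. We know of no proof that the CGF of a bulk eigenvalue statistic exists for these matrices.

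The Hermitian argument cannot be carried over. Take Gaussian couplings. With probability $e^{-O(N)}$, the graph is a path through all $N$ vertices, with forward couplings within $0.01$ of $2$ and backward couplings within $0.01$ of $1/2$. The same is true for a ring, and the two graphs have the same local statistics. Yet the path is similar to a symmetric matrix with spectrum in $[-2.1,2.1]$, while the eigenvalues of the ring lie within $0.02$ of the ellipse with semiaxes $5/2$ and $3/2$. This is the Hatano–Nelson effect [9], and it occurs at exactly the exponential scale probed by the CGF.

In this work we prove that such configurations do not contribute for weak smooth sources. This gives an exact formula for the CGF, including the regime $c>1$ with a giant component. We then derive results for sharp contours. All proofs are in the Supplemental Information.

*The method for the number statistics.* Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $A$. For a real function $f$, put
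$$\mathcal N_A(f)=\sum_{i}f(\lambda_i),\qquad \Lambda(f)=\lim_{N\to\infty}\frac1N\ln\mathbb E\,e^{\mathcal N_A(f)} .\tag{1}$$
The number of eigenvalues in a domain $D$ with boundary $\gamma$ is $\mathcal N_A(D)=\mathcal N_A(1_D)$. The CGF of Ref. [5] is $\mathcal F_\gamma(\mu)=-\Lambda(-\mu1_D)$.

For $f\in C_c^2(\mathbb C)$, let $w=\nabla^2f/2\pi$. Then $\mathcal N_A(f)=\int w\ln D_0\,d^2z$, where
$$D_\eta(z)=\det\big[(z-A)(z-A)^\dagger+\eta^2\big]^{1/2}.\tag{2}$$
Let $\Lambda_\eta(f)$ be the limit (1) with $D_0$ replaced by $D_\eta$. We measure the strength of the source by
$$\|w\|=\int|w(z)|\,(1+|\ln|z||)\,d^2z .$$

The task is to control $Y_\eta=\ln(D_\eta/D_0)\ge0$ under an exponentially tilted measure. We do so in three steps.

1. After an optimal imaginary gauge transformation, $D_\eta$ is bounded by principal minors, which have bounded fractional moments even under the tilt.
2. This gauge varies by a bounded amount on most of any part of the graph that cannot be split by deleting few edges.
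3. What lies outside the robust core of the giant component is subcritical. Large components there cost more entropy than a weak source can supply.

Minimising over gauges is familiar from the amoeba theory of the skin effect [10]. Our use of it adapts the stable polynomial inequalities of Ref. [11] and the fractional moment idea of Ref. [12].

*The ensemble and its local entropy.* As in Ref. [5], $A_{ab}=c_{ab}J_{ab}$, where $(c_{ab})$ is the adjacency matrix of the Erdős–Rényi graph $G$ with edge probability $c/N$. The couplings $J_{ab}$, $a\neq b$, are real, independent and identically distributed. We assume that their law $p_J$ has a bounded density and finite moments of all orders, which includes the Gaussian case.

Let $U_N$ be the law of the weighted graph seen from a uniformly chosen vertex. We use the following known theorem [4,13], which builds on Ref. [3]. In the local weak topology, $U_N$ obeys a large deviation principle at speed $N$, with a rate function $\mathcal I$ that has compact level sets. Its only zero is the Poisson($c$) Galton–Watson tree $\rho_*$ with independent couplings. Formulas for $\mathcal I$ in terms of relative entropies on trees are given in Refs. [4,14].

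For $\mathcal I(\rho)<\infty$, let $u_\eta(\rho,z)$ be the value of $N^{-1}\ln D_\eta(z)$ on the infinite graph with law $\rho$, as constructed in Sec. C. Its Brown measure [15] is
$$\nu_\rho=\frac1{2\pi}\nabla^2u_0(\rho,\cdot),\qquad u_0=\lim_{\eta\downarrow0}u_\eta .$$

*The variational problem for the CGF.* Our main result is the following.

**Theorem 1.** *Let $c\neq1$. There is $\theta=\theta(c,p_J)>0$ such that, for every $f\in C_c^2(\mathbb C)$ with $\|w\|\le\theta$, the limit (1) exists and*
$$\Lambda(f)=\lim_{\eta\downarrow0}\Lambda_\eta(f)=\sup_{\rho:\ \mathcal I(\rho)<\infty}\Big[\int f\,d\nu_\rho-\mathcal I(\rho)\Big].\tag{3}$$

For these sources, the first equality justifies the order of limits used in Ref. [5]. The second determines the CGF with no assumption on replica symmetry or on the localisation of eigenvectors.

Theorem 1 applies to $\mu f$ for any smoothed indicator $f$, provided $|\mu|\le\theta/\|w\|$. By convexity, $x=d\Lambda(\mu f)/d\mu$ exists for all but countably many $\mu$ inside this range. At these points the usual change of measure [16] gives the exact rate
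$$\mathrm{Prob}[\mathcal N_A(f)\approx Nx]\asymp e^{-N[\mu x-\Lambda(\mu f)]}.$$

*Results for sharp contours.* For a bounded Borel set $D$, define
$$\Phi_\gamma(n)=\inf\{\mathcal I(\rho):\ \nu_\rho(D)=n,\ \nu_\rho(\gamma)=0\}.$$

**Theorem 2.** *(a) For every $c>0$, every $n$ and every $\varepsilon>0$,*
$$\liminf_{N\to\infty}\frac1N\ln\mathrm{Prob}\big[|\mathcal N_A(D)/N-n|<\varepsilon\big]\ge-\Phi_\gamma(n).$$
*(b) If $c\ne1$ and $\nu_{\rho_*}(\gamma)=0$, then for every $\varepsilon>0$ there is $\kappa>0$ such that, for large $N$,*
$$\mathrm{Prob}\big[|\mathcal N_A(D)/N-\nu_{\rho_*}(D)|>\varepsilon\big]\le e^{-\kappa N}.$$

Part (a) places no restriction on the size of the fluctuation. Below the percolation threshold the CGF can be evaluated explicitly. Let $T$ be the finite tree with law $\rho_*$, and let $\mathcal N_T(f)$ be the sum of $f$ over its eigenvalues.

**Theorem 3.** *Let $c<1$. There is $s_0(c)>0$ such that, for every measurable $f$ with $\sup|f|\le s_0$,*
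$$\Lambda(f)=\frac c2-1+\min_{v\in\mathbb R}\Big\{\mathbb E\Big[\frac{e^{v|T|+\mathcal N_T(f)}}{|T|}\Big]-v\Big\}.\tag{4}$$

Since $|T|$ has an exponential tail, Eq. (4) shows that $\mathcal F_\gamma$ is analytic near $\mu=0$ for every domain. Its first two derivatives give
$$\kappa_1=\mathbb E\frac{\mathcal N_T(D)}{|T|},\qquad \kappa_2=\mathbb E\frac{\mathcal N_T(D)^2}{|T|}-(1-c)\big[\mathbb E\,\mathcal N_T(D)\big]^2 .\tag{5}$$
For a disk shrinking to the origin, Eq. (5) gives $\kappa_2=2c+O(c^2)$. In the same limit, the vertex and edge terms of the variance formula in the arXiv version of Ref. [5] are $4c$ and $2c$. The edge term, which is added there, should therefore be subtracted.

*Conclusions.* We have proved that the CGF of smooth eigenvalue statistics exists near zero source and is given by Eq. (3), although the spectrum is not a function of the local structure at this scale. We have also obtained a lower bound for all fluctuations of sharp counts, and an exact solution for $c<1$.

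Three questions remain open. We have not proved the matching upper bound for sharp contours at $c>1$, or for strong sources. Theorem 1 excludes $c=1$. Finally, we have not shown that an optimiser in Eq. (3) solves the self-consistency equation of Ref. [5].

## Supplemental Information

### A. Notation and elementary bounds

Constants $C$ depend only on $c$ and $p_J$. We write $\mathbb E_J$ for the average over couplings at fixed graph, $d_a$ for the degree of $a$, and $M=z-A$ with $z\neq0$. For a set $S$ of vertices,
$$\operatorname{vol}S=\sum_{a\in S}(1+d_a),\qquad \omega(S)=\operatorname{vol}S+\sum_{a\in S}\sum_b\ln\big[(1+|A_{ab}|)(1+|A_{ba}|)\big].$$
We give the positive and negative parts of $w$ separate regularisers $\boldsymbol\eta=(\eta_+,\eta_-)\in[0,1]^2$, and set
$$F_{\boldsymbol\eta}=\int\big[w_+\ln D_{\eta_+}-w_-\ln D_{\eta_-}\big]d^2z,\qquad W(G)=\mathbb E_J\,e^{F_{\boldsymbol\eta}} .$$
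The function $W$ is multiplicative over components. Throughout, $\psi\ge0$ is bounded with compact support. The norms $\|w\|$ and $\|\psi\|$ are at most a small constant $\theta$, which we decrease finitely many times.

(i) The Cauchy–Binet formula gives
$$D_\eta^2=\sum_{|I|=|I'|}\eta^{2|I|}\,|\det M_{I^c,I'^c}|^2 .\tag{S1}$$
Thus $D_\eta$ is the norm of a vector of polynomials that are affine in each coupling.

(ii) Changing one entry of $M$ by $x$ changes $\ln D_\eta$ by at most $\ln(1+|x|/\eta)$. Indeed, $D_\eta$ is the volume spanned by the rows of $(M,\eta\mathbb 1)$, and each row is at distance at least $\eta$ from the span of the others.

(iii) If $\int|w|\le\alpha$, Hölder's inequality gives, for any measure of mass at most one,
$$\ln\mathbb E\,e^{\int wg}\le\alpha^{-1}\int|w(z)|\ln\mathbb E\,e^{\alpha\,\mathrm{sgn}(w(z))g(z)}\,d^2z .$$

(iv) For all $\varepsilon,K>0$ there is $\delta>0$ such that, with probability at least $1-e^{-KN}$,
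$$\omega(S)\le\varepsilon N\quad\text{whenever }|S|\le\delta N.\tag{S2}$$
This follows from $\mathbb Ee^{r\omega(S)}\le e^{C_r|S|}$ with $r=(K+1)/\varepsilon$ and a union bound over $S$. For large $N$, (S2) implies that the whole vertex set $V$ has $\omega(V)\le K_1N$, where $K_1=3\varepsilon/\delta$. It follows that the vertices with $\omega(\{a\})>K_1/\delta$ have total $\omega$ at most $\varepsilon N$.

(v) Adding an edge multiplies the probability of a graph by $q=c/(N-c)$. Hence, for any function $H\ge0$ of the graph, $b\le c$ and large $N$,
$$\mathbb E\sum_{E'\subset E(G),\,|E'|\le bN}H(G-E')\le\mathbb EH\sum_{k\le bN}\frac{(cN)^k}{k!}\le\Big(\frac{ec}b\Big)^{bN}\mathbb EH .\tag{S3}$$

### B. Moments under the tilted measure

**Lemma 1.** *Let $p$ be a vector-valued polynomial that is affine in each of $n$ couplings, and let $[p]$ be the Euclidean norm of its coefficients. Then $\mathbb E_J|p|^{\pm1/2}\le C^n[p]^{\pm1/2}$.*

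*Proof.* Let $p=a+Jb$ with $|a|^2+|b|^2=1$. The positive moment is clearly bounded. For the negative one, $|p|\ge|b||J-J_0|$ for some real $J_0$, and $\mathbb E|J-J_0|^{-3/4}\le C$. This settles the case $|b|\ge1/2$.

If $|b|<1/2$, then $|p|\ge1/2$ unless $|J|>1/(3|b|)$. That event has probability at most $C|b|^2$, so by Hölder's inequality it contributes at most $C|b|^{-1/2}|b|^{2/3}\le C$.

In general, integrating out one coupling replaces $a+Jb$ by the vector $(a,b)$, which has the same coefficient norm. Induction completes the proof. ∎

Apply this to $D_\eta$ on a graph $H$ with $k$ vertices, with all couplings as variables. The constant term gives $[p]\ge|z|^k$. Parseval's identity and Hadamard's inequality give $[p]^2\le\prod_a(1+|z|^2+d_a)$. With (iii), and Jensen's inequality for the lower bound, we obtain for all $t\le1$
$$\mathbb E_J\,e^{F_{\boldsymbol\eta}+\int\psi Y_t}\le e^{C\theta\operatorname{vol}H},\qquad W(H)\ge e^{-C\theta\operatorname{vol}H}.\tag{S4}$$

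Now fix $G$, and let $Q$ be the law of the couplings tilted by $e^{F_{\boldsymbol\eta}}$. Condition on all but $n$ couplings, and write $\mathbb E'$ and $\mathbb E_Q'$ for the untilted and tilted conditional averages. Lemma 1 gives $|\mathbb E'\ln D_\eta-\ln[p]|\le Cn$. Then (iii) gives $\mathbb E'e^{2(F-\mathbb E'F)}\le C^n$. Since $\mathbb E'e^F\ge e^{\mathbb E'F}$, the Cauchy–Schwarz inequality yields
$$\mathbb E'_Q\,g\le C^n\,(\mathbb E'g^2)^{1/2}\qquad(g\ge0).\tag{S5}$$
The constant does not depend on the regularisers.

### C. The regularised problem

Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,1]$ and to $0$ beyond $2$. Put
$$A^\Delta_{ab}=\chi(\omega(\{a\})/\Delta)\,\chi(\omega(\{b\})/\Delta)\,A_{ab}.$$
This matrix has bounded degrees and entries. For $\eta>0$, polynomial approximation of the logarithm shows that its $N^{-1}\ln D_\eta(z)$ equals $u^\Delta_\eta(U_N,z)$. Here $u_\eta^\Delta$ is bounded and continuous in its first argument, locally uniformly in $z$.

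By (ii) and (iv), for any $\varepsilon,K$ and large $\Delta$, the truncation changes $N^{-1}\ln D_\eta$ by at most $\varepsilon$, except with probability $e^{-KN}$. The large deviation lower bound then gives $\mathcal I\ge K$ on the open set where two such truncations differ by more than $2\varepsilon$. Hence $u_\eta=\lim_\Delta u_\eta^\Delta$ exists uniformly on level sets of $\mathcal I$.

The function $u_\eta$ is subharmonic in $z$ and increasing in $\eta$. Its integral over any disk is bounded below uniformly in $\eta$, because this holds for $N^{-1}\ln D_0$. So $u_0$ is subharmonic and locally integrable.

Put $\Psi_{\boldsymbol\eta}(\rho)=\int[w_+u_{\eta_+}-w_-u_{\eta_-}]d^2z$, so that $\Psi_{(0,0)}(\rho)=\int f\,d\nu_\rho$. For $\eta_\pm>0$, the extended contraction principle [16, Thm. 4.2.23] gives a large deviation principle for $F_{\boldsymbol\eta}/N$. Varadhan's lemma [16, Thm. 4.3.1], with (S4) applied to $2w$, then gives
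$$\Lambda_{\boldsymbol\eta}:=\lim_N\frac1N\ln\mathbb Ee^{F_{\boldsymbol\eta}}=\max_\rho\,[\Psi_{\boldsymbol\eta}(\rho)-\mathcal I(\rho)],\qquad 2\Psi_{\boldsymbol\eta}-\mathcal I\le C.\tag{S6}$$

### D. The gauge inequality

For $\phi\in\mathbb R^N$, regarded as a diagonal matrix, let $M^\phi=e^\phi Me^{-\phi}$.

**Lemma 2.** *For every complex matrix $M$ and every $\sigma>0$,*
$$\inf_\phi D_\sigma(M^\phi)^2\le(1+\sigma)^N\sum_I\sigma^{|I|}|\det M_{I^c,I^c}|^2 .$$

*Proof.* We follow the induction of Ref. [11]. A real polynomial is *stable* if it has no zero with all variables in the upper half-plane. We use three standard facts [17].

- For Hermitian $H$, the polynomial $\det(\operatorname{diag}\zeta+H)$ is stable.
- The operator $1-\sigma\partial_x\partial_y$, and setting a variable to a real value, preserve stability or give zero.
- A stable polynomial $g$ that is affine in each variable satisfies $\partial_xg\,\partial_yg\ge g\,\partial_x\partial_yg$ at real points.

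Let
$$p(x,y)=\sum_{|I|=|I'|}|\det M_{I^c,I'^c}|^2x^Iy^{I'}=\det\begin{pmatrix}\operatorname{diag}x&M\\-M^\dagger&\operatorname{diag}y\end{pmatrix}.$$
By the first fact, $p(x,-y)$ is stable. By (S1), $D_\sigma(M^\phi)^2$ is the value of $p$ at $x_a=\sigma e^{-2\phi_a}$, $y_a=\sigma e^{2\phi_a}$.

For one index $a$, write $p=p_{00}+p_{10}x_a+p_{01}y_a+p_{11}x_ay_a$. The third fact gives $p_{10}p_{01}\le p_{00}p_{11}$. When the other variables are positive, it follows that
$$\inf_{\phi_a}p=p_{00}+2\sigma\sqrt{p_{10}p_{01}}+\sigma^2p_{11}\le(\sqrt{p_{00}}+\sigma\sqrt{p_{11}})^2\le(1+\sigma)(p_{00}+\sigma p_{11}).$$
The polynomial $p_{00}+\sigma p_{11}$ has nonnegative coefficients. By the second fact it is again stable, or zero, after $y\to-y$. Repeating the step for every $a$ proves the lemma. ∎

### E. Small singular values on a fixed graph

For a set $E'$ of edges, call the components of $G-E'$ *pieces*. Keep one piece in each component of $G$, and let $X(E')$ be the set of all other vertices. Choose the kept pieces so as to minimise $\operatorname{vol}X(E')$. Define the *fragility*
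$$\xi_b(G)=\max_{|E'|\le bN}\operatorname{vol}X(E').$$

Fix $\varepsilon\in(0,1)$, and take $\delta$ from (iv) with $K=1$. Call an edge *regular* if both its endpoints have degree at most $\Delta$ and both its couplings have modulus at least $1/\Delta$. Let $\mathcal T_b$ be the event that (S2) holds and at most $bN/2$ edges are irregular. By (iv) and a binomial tail bound, we can choose $\Delta=\Delta(b)$ so that $\mathbb P(\mathcal T_b^c)\le2e^{-N}$.

**Lemma 3.** *If $b$ is small enough in terms of $\varepsilon$, there is $t=t(\varepsilon,b,\psi)\in(0,1)$ such that, for large $N$, every $G$ and all regularisers,*
$$\mathbb E_J\big[1_{\mathcal T_b}\,e^{F_{\boldsymbol\eta}+\int\psi Y_t}\big]\le W(G)\,e^{C\varepsilon N+C\theta\,\xi_b(G)} .$$

*Proof.* Fix $z\in\operatorname{supp}\psi$ and a number $\sigma\in(0,1)$, to be chosen at the end. Almost surely $M$ and all its principal submatrices are invertible. Let $R=M^{-1}$ and
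$$\Sigma=\sum_I\sigma^{|I|}|\det R_{I,I}|^2 .$$
By Lemma 2 and Jacobi's identity, there is $\phi$ with
$$D_\sigma(M^\phi)\le D_\sigma(M),\qquad D_\sigma(M^\phi)^2\le2(1+\sigma)^ND_0^2\,\Sigma .\tag{S7}$$

*Step 1: the gauge is bounded on large pieces.* Greedy colouring splits the regular edges into at most $2\Delta^2$ induced matchings of $G$. In one such matching, orient each edge towards the smaller value of $\phi$. The submatrix of $M^\phi$ whose rows are the tails and whose columns are the heads is diagonal. So (S1) gives
$$D_\sigma(M^\phi)\ge(\sigma/\Delta)^N\exp\sum_{ab\in\text{matching}}|\phi_a-\phi_b| .$$
On $\mathcal T_b$, Hadamard's inequality gives $\ln D_\sigma(M)\le N\ln(1+|z|)+K_1N$. Therefore the sum of $|\phi_a-\phi_b|$ over regular edges is at most $K_2N$, where $K_2$ depends only on $\Delta,\sigma,K_1$ and $\operatorname{supp}\psi$.

Put $L=2K_2/b$ and divide $\mathbb R$ into intervals of length $L$. Averaging over shifts of this grid, we find a shift for which at most $bN/2$ regular edges join different intervals. Let $E'$ consist of these edges and the irregular ones, so that $|E'|\le bN$. Put $X=X(E')$ and $P=X^c$.

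Adding a constant to $\phi$ on a component of $G$ does not change $M^\phi$. We may thus assume that $0\le\phi\le L$ on $P$. Set $t=\sigma^2e^{-L}$.

*Step 2: a deterministic bound.* For a matrix $B$ with singular values $s_i$, let $\mathfrak d(B)=\sum_i\ln(1+s_i)$. The inequalities of Rotfel'd and Horn [18] show that both $\mathfrak d(B+B')$ and $\mathfrak d(BB')$ are at most $\mathfrak d(B)+\mathfrak d(B')$. Also $Y_t\le\mathfrak d(tR)$.

Since $R_{PP}=e^{-\phi}(R^\phi)_{PP}\,e^\phi$ and $1+\sigma^2s\le[(1+\sigma^2)(1+\sigma^2s^2)]^{1/2}$, we have
$$\mathfrak d(tR_{PP})\le\mathfrak d(\sigma^2R^\phi)\le\ln\frac{D_\sigma(M^\phi)}{D_0}+\frac{N\sigma^2}2\le\frac12\ln(2\Sigma)+N\sigma .$$
With $B=M_{XX}^{-1}$, the other blocks of $R$ are
$$R_{XP}=-BM_{XP}R_{PP},\qquad R_{PX}=-R_{PP}M_{PX}B,\qquad R_{XX}=B+BM_{XP}R_{PP}M_{PX}B .$$
Hence
$$\mathfrak d(tR)\le4\mathfrak d(tR_{PP})+5\mathfrak d(B)+2\mathfrak d(M_{XP})+2\mathfrak d(M_{PX}).$$
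Now use $\mathfrak d(B)=\mathfrak d(M_{XX})-\ln|\det M_{XX}|$, and bound $\mathfrak d$ of each block of $M$ entry by entry. This gives
$$Y_t\le2\ln\Sigma+7\omega(X)-5\ln|\det M_{XX}|+5|X|\ln(1+|z|)+4\sigma N+2 .\tag{S8}$$

*Step 3: averaging.* Regard $\det M$ as a polynomial in the couplings of the rows $I$. Its constant term is $z^{|I|}\det M_{I^c,I^c}$. Lemma 1 and (S5) therefore give
$$\mathbb E_Q|\det R_{I,I}|^{1/4}\le\prod_{a\in I}|z|^{-1/4}C^{d_a}.$$
Summing over $I$, and treating a fixed set $X$ in the same way, we obtain
$$\mathbb E_Q\Sigma^{1/8}\le\prod_a\big(1+\sigma^{1/8}|z|^{-1/4}C^{d_a}\big),$$
$$\mathbb E_Q|\det M_{XX}|^{-1/4}\le|z|^{-|X|/4}C^{\operatorname{vol}X},\qquad \mathbb E_Qe^{\omega(X)/4}\le C^{\operatorname{vol}X}.$$

We may assume that $G$ is compatible with (S2). For small $b$ there are then at most $(eK_1/b)^{bN}\le e^{\varepsilon N}$ choices of $E'$, and each determines $X$. The vertices of degree above $\Delta_0=K_1/\delta$ have volume at most $\varepsilon N$. Sum over $E'$ and apply Hölder's inequality to the three random terms in (S8). The result is
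$$\ln\mathbb E_Q\big[1_{\mathcal T_b}e^{Y_t/100}\big]\le C(1+|\ln|z||)\,\xi_b+C(\varepsilon+\sigma)N+CN\ln\big(1+\sigma^{1/8}|z|^{-1/4}C^{\Delta_0}\big).$$
Finally apply (iii). By dominated convergence, we can choose $\sigma\le\varepsilon$ so that the last logarithm has $\psi$-integral at most $\varepsilon$. ∎

### F. Subcritical graphs and proof of Theorem 3

We use the standard representation of a random graph as a gas of components; see, for example, Ref. [19]. Let $m_\ell$ be the total volume of the components with more than $\ell$ vertices.

**Lemma 4.** *Let $cu<1$. For all sufficiently small $s,\delta_0>0$ and every $\varepsilon>0$, there is $\ell$ with the following property for large $N$. Let the graph have $n\le uN$ vertices and edge probability $c/N$. Let $W$ be multiplicative over components and invariant under relabelling, with $|\ln W(H)|\le s\operatorname{vol}H$. Then*
$$\mathbb E\big[We^{sm_\ell};\ \text{all components}\le\delta_0N\big]\le e^{\varepsilon N}\,\mathbb E\big[W;\ \text{all components}\le\ell\big].$$

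*Proof.* Each of the two expectations has the form
$$(1-c/N)^{\binom n2}\,n!\;[x^n]\exp\sum_ka_kx^k,\tag{S9}$$
where $k!\,a_k$ is the sum of $q^{|E(H)|}$ times the weight of $H$, over the allowed connected graphs $H$ on $k$ labelled vertices. The coefficients agree for $k\le\ell$. Put $\mathcal A(x)=\sum_{k\le\ell}a_kx^k$, and for $n\ge1$ choose $x>0$ with $x\mathcal A'(x)=n$.

Keeping only trees gives
$$qn\ge\sum_{k\le\ell}\frac{k^{k-1}}{k!}(qxe^{-3s})^k .$$
Fix $\tau\in(cu,1)$. Since $\sum_{k\ge1}\frac{k^{k-1}}{k!}(\tau e^{-\tau})^k=\tau$, we get $qx\le\tau e^{3s-\tau}$ for large $\ell$ and $N$.

For $\ell<k\le\delta_0N$, choose a spanning tree and then the remaining edges. This gives
$$a_k\le\frac{k^{k-2}}{k!}e^{2sk}(qe^{4s})^{k-1}(1+qe^{4s})^{k^2/2}\le q^{-1}\big(qe^{1+6s+c\delta_0}\big)^k .$$
Thus $a_kx^k\le q^{-1}r^k$ with $r=\tau e^{1-\tau+9s+c\delta_0}$, and $r<1$ for small $s$ and $\delta_0$. For large $\ell$, the coefficient in (S9) on the left of the lemma is therefore at most $x^{-n}e^{\mathcal A(x)+\varepsilon N/2}$.

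On the right, the coefficient equals $x^{-n}e^{\mathcal A(x)}\,\mathbb P(\sum_{k\le\ell}k\zeta_k=n)$, where the $\zeta_k$ are independent Poisson variables with means $a_kx^k$. Set $\zeta_k=\lfloor a_kx^k\rfloor$ for $k\ge2$. Then $\zeta_1$ must exceed its mean by at most $\ell^2$. That mean is bounded below, because $1\le n\le C_\ell x$. By Stirling's formula the probability is at least $N^{-C_\ell}$. ∎

*Proof of Theorem 3.* Take $n=N$, $W(H)=\mathbb E_Je^{\mathcal N_H(f)}$ and $s=s_0$. A component larger than $\delta_0N$ has exponentially small probability, so this event is negligible for small $s_0$. Up to an error $\varepsilon+o(1)$, the proof above then evaluates $N^{-1}\ln\mathbb Ee^{\mathcal N_A(f)}$ from (S9), with the coefficient replaced by $\min_xx^{-N}e^{\mathcal A(x)}$.

Put $x=Ne^{v-c}$. For fixed $k$, only trees contribute as $N\to\infty$. The tree $T$ has $\mathbb P(|T|=k)=e^{-ck}(ck)^{k-1}/k!$, and given its size it has the shape of a uniform labelled tree. Hence
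$$N^{-1}a_kx^k\to k^{-1}\,\mathbb E\big[e^{vk+\mathcal N_T(f)};\,|T|=k\big].$$
Stirling's formula gives Eq. (4), restricted to $|T|\le\ell$. The tail bound $r^k$ holds at the minimiser, so we may let $\ell\to\infty$. ∎

### G. Proofs of Theorems 1 and 2(b)

**Proposition.** *Let $c\ne1$. For every $\varepsilon>0$ there is $t_*>0$ such that, for all $\boldsymbol\eta,\boldsymbol\eta'\in[0,t_*]^2$ and large $N$,*
$$\mathbb E\,e^{F_{\boldsymbol\eta}+\int\psi Y_{t_*}}\le e^{C\varepsilon N}\,\mathbb E\,e^{F_{\boldsymbol\eta'}} .\tag{S10}$$

*Proof.* We treat $c>1$. For $c<1$ the same proof applies with $u=1$, with a single scale $b_1$, and with the sets $B$ and $E_0$ below empty.

*Step 1: exceptional graphs.* Choose $\beta$ below the giant component fraction, such that $u=1-\beta$ satisfies $cu<1$. Take $s$ and $\delta_0<\beta$ from Lemma 4. Decrease $\theta$ so that the coefficients $C\theta$ in (S4) and Lemma 3 are at most $s$.

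The probability that the largest component has fewer than $\beta N$ vertices is exponentially small [20]. So is the probability of a component of at least $\beta N$ vertices together with another of more than $\delta_0N$, since the complement of the first is subcritical.

Let $\mathcal B$ be the event that one of these two situations can be produced by deleting at most $2b_1N$ edges. By (S3), $\mathbb P(\mathcal B)\le e^{-\kappa N}$ for all small $b_1$, with $\kappa\in(0,1/2)$ depending only on $c$. Such stability of the giant component goes back to Ref. [21].

By (S4) and the Cauchy–Schwarz inequality, an event of probability $2e^{-\kappa N}$ contributes at most $e^{-\kappa N/3+C\theta N}$ to any of the expectations below. Also $\mathbb Ee^{F_{\boldsymbol\eta'}}\ge e^{-C\theta N}$. For small $\theta$, independent of $\varepsilon$, such an event therefore contributes at most $\mathbb Ee^{F_{\boldsymbol\eta'}}$. We call it negligible.

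*Step 2: choice of scales.* Given $\varepsilon$, take $\delta$ from Sec. E and $\ell$ from Lemma 4, and put $m=\lceil2/\delta\rceil$. Choose $b_1\le\varepsilon$ small enough for Step 1 and Lemma 3, with $8\ell b_1\le\delta$ and with the factor in (S3) at most $e^{\varepsilon N}$ for all $b\le b_1$.

Given $b_j$, let $t_j$ be supplied by Lemma 3 for the function $|w|+\psi$. Let $F_j$ and $W_j$ correspond to the regularisers $(t_j,t_j)$. By (ii), deleting an edge decreases $\ln W_j$ by at most a constant $\lambda_j$. Choose $b_{j+1}\le b_j/2$ with $2b_{j+1}\lambda_j\le\varepsilon$.

Put $t_*=\min_{j\le m}t_j$ and $\mathcal T=\bigcap_{j\le m}\mathcal T_{b_j}$. The event $\mathcal B\cup\mathcal T^c$ is negligible. With $\mathcal Y_j=\int(|w|+\psi)Y_{t_j}$, monotonicity of $D_\eta$ in $\eta$ gives
$$F_{\boldsymbol\eta}+\int\psi Y_{t_*}\le F_j+\mathcal Y_j,\qquad F_{\boldsymbol\eta'}\ge F_j-\mathcal Y_j .\tag{S11}$$

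*Step 3: the robust core.* Let $\mathcal G_j$ be the set of graphs with a component $B$ such that:

- $|B|\ge\beta N$;
- after any $b_jN$ edges are deleted, $B$ still contains a connected set of at least $|B|-\delta N/2$ vertices;
- every other component has at most $\delta_0N$ vertices.

Let $\mathcal G_j^\flat$ be the subset on which the other components have at most $\ell$ vertices. From now on, $m_\ell$ counts only components other than $B$.

For $G\notin\mathcal B$, let $g_j$ be the smallest size of the largest component that can be reached by deleting at most $2b_jN$ edges. Then $\beta N\le g_1\le\dots\le g_{m+1}\le N$, so $g_{j+1}-g_j\le\delta N/2$ for some $j\le m$. Let $E_0$ attain $g_{j+1}$, so that $|E_0|\le2b_{j+1}N\le b_jN$.

Deleting $b_jN$ further edges from $G-E_0$ leaves a component of size at least $g_j>\delta_0N$. This component must lie in the largest component of $G-E_0$. Hence $G-E_0\in\mathcal G_j$.

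Whenever (S2) holds, $|E_0|\le b_jN$ and $G-E_0\in\mathcal G_j$, we have
$$\xi_{b_j}(G)\le m_\ell(G-E_0)+3\varepsilon N.\tag{S12}$$
To see this, fix $E'$ and keep the piece containing the surviving part of $B$. A component of $G-E_0$ that meets no edge of $E_0\cup E'$ is both a component of $G$ and a piece, so it is kept as well. The discarded vertices are of three kinds:

- at most $\delta N/2$ vertices of $B$;
- at most $4\ell b_jN\le\delta N/2$ vertices in components of size at most $\ell$;
- vertices in the other components, whose volume in $G$ is at most $m_\ell+2|E_0|$.

By (S2), the first two kinds have total volume at most $\varepsilon N$. This proves (S12).

*Step 4: upper bound.* Put $Z_j=\mathbb E[W_j;\mathcal G_j^\flat]$. Split according to the index $j$ found in Step 3, and apply (S11), Lemma 3 and (S12). Then use $W_j(G)\le e^{\varepsilon N}W_j(G-E_0)$, and sum over $E_0$ with (S3). This gives
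$$\mathbb E\big[e^{F_{\boldsymbol\eta}+\int\psi Y_{t_*}};\mathcal T\setminus\mathcal B\big]\le e^{C\varepsilon N}\sum_{j\le m}\mathbb E\big[W_je^{sm_\ell};\mathcal G_j\big]\le e^{C\varepsilon N}\sum_{j\le m}Z_j .$$
For the last inequality, condition on the component $B$ and apply Lemma 4 to its complement, which has at most $uN$ vertices.

*Step 5: lower bound.* Let $Z_j'=\mathbb E[e^{F_j};\mathcal G_j^\flat\cap\mathcal T]$. On this event, (S12) with $E_0$ empty gives $\xi_{b_j}\le3\varepsilon N$. The Cauchy–Schwarz inequality, (S11) and Lemma 3 yield
$$Z_j'^2\le\mathbb E\,e^{F_j-\mathcal Y_j}\;\mathbb E\big[e^{F_j+\mathcal Y_j};\mathcal G_j^\flat\cap\mathcal T\big]\le e^{C\varepsilon N}Z_j\,\mathbb Ee^{F_{\boldsymbol\eta'}} .$$
Since $\mathcal T^c$ is negligible, $Z_j-Z_j'\le\mathbb Ee^{F_{\boldsymbol\eta'}}$. So either $Z_j\le2\,\mathbb Ee^{F_{\boldsymbol\eta'}}$ or $Z_j'\ge Z_j/2$. In both cases $Z_j\le4e^{C\varepsilon N}\mathbb Ee^{F_{\boldsymbol\eta'}}$. Together with Step 4, this proves (S10). ∎

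*Proof of Theorem 1.* Take $\psi=0$ in (S10), with each of $\boldsymbol\eta,\boldsymbol\eta'$ equal to $(0,0)$ in turn. By (S6), the upper and lower limits in (1) lie within $C\varepsilon$ of $\Lambda_{\boldsymbol\eta}$ for all $\boldsymbol\eta\in(0,t_*]^2$. Hence $\Lambda(f)$ exists and equals $\lim_{\eta\downarrow0}\Lambda_\eta(f)$.

Letting $\boldsymbol\eta\to0$ in $\Lambda_{\boldsymbol\eta}\ge\Psi_{\boldsymbol\eta}(\rho)-\mathcal I(\rho)$ shows that $\Lambda(f)$ is at least the supremum in Eq. (3).

Conversely, let $\rho_k$ be a maximiser in (S6) for $\boldsymbol\eta=(1/k,t_*)$. The second inequality in (S6) bounds $\mathcal I(\rho_k)$, so a subsequence converges to some $\rho$. The function $\Psi_{(\eta_+,t_*)}$ is increasing in $\eta_+$ and continuous on level sets, and $\mathcal I$ is lower semicontinuous. Thus, for every $\eta_+>0$,
$$\Lambda(f)-C\varepsilon\le\Psi_{(\eta_+,t_*)}(\rho)-\mathcal I(\rho).$$
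Let $\eta_+\downarrow0$ and use $\Psi_{(0,t_*)}\le\Psi_{(0,0)}$. Since $\varepsilon$ is arbitrary, Eq. (3) follows. ∎

*Proof of Theorem 2(b).* Fix any $f\in C_c^2$. Apply (S10) with zero tilt and with $\psi$ a small multiple of $|\nabla^2f|$. By Markov's inequality, for every $a>0$ and small $t$, we have $|\mathcal N_A(f)-F_{(t,t)}|\le aN$ outside an event of exponentially small probability.

By Sec. C, $F_{(t,t)}/N$ concentrates at an exponential rate around $\Psi_{(t,t)}(\rho_*)$. This value tends to $\int f\,d\nu_{\rho_*}$ as $t\to0$. Approximating $1_D$ from above and below by such functions $f$ proves the claim. ∎

### H. Proof of Theorem 2(a)

Fix $\rho$ with $\mathcal I(\rho)<\infty$. We construct a law with density at most $e^{N\mathcal I(\rho)+o(N)}$ with respect to $\mathbb P$, under which $\mathcal N_A(f)/N\to\int f\,d\nu_\rho$ in probability for all $f\in C_c^2$. Approximation of $1_D$ then gives the theorem.

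*Step 1: a large minor.* By the local large deviation principle and (iv), there are events $\mathcal E_N$ of probability at least $e^{-N\mathcal I(\rho)-o(N)}$ on which $U_N\to\rho$, $\omega(V)=O(N)$, and $\omega(S)=o(N)$ whenever $|S|=o(N)$. On them, $N^{-1}\ln D_\eta\to u_\eta(\rho,\cdot)$ locally uniformly for each $\eta>0$. We start from $\mathbb P(\cdot\mid\mathcal E_N)$.

Choose points $z_i\neq0$ such that the pairs $(z_i,u_0(\rho,z_i))$ are dense in the graph of $u_0(\rho,\cdot)$, restricted to where it is finite. If $\eta_N\to0$ slowly enough, then $D_{\eta_N}(z_i)\ge e^{Nu_0(\rho,z_i)-o(N)}$.

In (S1), the terms with $|I|>N|\ln\eta_N|^{-1/2}$ sum to at most $e^{-2N|\ln\eta_N|^{1/2}}D_1^2$, which is negligible. There are $e^{o(N)}$ other terms. Hence there are sets with $|I_i|=|I_i'|=o(N)$ and
$$|\det(z_i-A)_{I_i^c,I_i'^c}|\ge e^{Nu_0(\rho,z_i)-o(N)} .\tag{S13}$$

*Step 2: planting edges.* Fix $m$. Redraw all couplings in the rows $\bigcup_{i\le m}I_i$. For each $i\le m$, choose a uniform bijection $\pi_i:I_i\to I_i'$, and add the missing edges $\{a,\pi_i(a)\}$, $a\ne\pi_i(a)$, with fresh couplings.

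This multiplies the bound on the density by $e^{o(N)}$. Indeed, there are $e^{o(N)}$ choices of the sets $I_i,I_i'$, and for fixed sets the redrawing preserves $\mathbb P$. Given the final graph, there are $e^{o(N)}$ choices for the added edges. A bijection between sets of size $n$ contains $k$ specified edges with probability at most $(2e/n)^k$. Its contribution to the density is therefore at most $(2e/nq)^k$, which is $e^{o(N)}$ because $k\le n=o(N)$.

Regard the new $\det(z_i-A)$ as a polynomial $p$ in the $o(N)$ fresh couplings. Differentiate it with respect to $A_{a\pi_i(a)}$ for all $a\in I_i$ with $a\ne\pi_i(a)$. Set the other couplings in the rows $I_i$ and on the new edges to zero, and give the remaining variables their old values. The result is the minor in (S13), times $\pm z_i^{k}$ with $k\le|I_i|$.

The old values have total $\omega$ of order $o(N)$, so $[p]\ge e^{Nu_0(\rho,z_i)-o(N)}$. By Lemma 1, $v_N=N^{-1}\ln D_0$ satisfies $v_N(z_i)\ge u_0(\rho,z_i)-o(1)$ in probability. By (ii), the planting does not change the limit of $N^{-1}\ln D_\eta$ for $\eta>0$. We now let $m\to\infty$ slowly with $N$.

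*Step 3: identifying the limit.* Every subsequence has a further subsequence along which these bounds hold almost surely. The $v_N$ are subharmonic and locally bounded above, and they do not tend to $-\infty$. They are therefore precompact in $L^1_{\rm loc}$. Any subsequential limit is a subharmonic function $v$ with $\limsup v_N\le v$ along that subsequence, with equality almost everywhere [22].

Since $v_N\le N^{-1}\ln D_\eta$ for every $\eta$, we get $v\le u_0$ almost everywhere. We also have $v(z_i)\ge u_0(\rho,z_i)$ for every $i$, so upper semicontinuity of $v$ gives $v\ge u_0$ almost everywhere. Hence $v=u_0$, and $\mathcal N_A(f)/N=\int wv_N\to\int f\,d\nu_\rho$. ∎
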